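\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\hy}[1]{$\mathbf{(f_{#1})}$}
\newcommand{\hp}[1]{$\mathbf{(f'_{#1})}$}

\begin{document}
\title[The second normalized solution in dimension two]{The sharp growth condition for a second normalized solution to mass-mixed NLS equations in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Abstract} We study positive solutions of $-\Delta u+\lambda u=f(u)$ in $\R^2$ with prescribed norm $\|u\|_2=c$, where $f$ is mass subcritical at the origin and grows like $e^{\alpha_0s^2}$. Let $F$ be the primitive of $f$ and $\kappa=\limsup_{s\to\infty}s^{-1}(\log F(s)-\alpha_0s^2)$. If $\kappa\ge0$, every local minimizer with negative energy is accompanied by a second positive solution. The mass need not be small, and no monotonicity or Ambrosetti--Rabinowitz condition is required. Under a weak condition of the latter type, the mountain pass level for small masses is a critical value if and only if $\kappa\ge0$. For regular nonlinearities with $\kappa<0$, small masses admit no second positive solution at all. We also prove uniqueness of the ground state for every small mass, and show that the masses of positive solutions need not form an interval.

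\smallskip
\noindent\textbf{Keywords} Nonlinear Schr\"odinger equation, Normalized solution, Exponential critical growth, Morse index, Nonexistence, Uniqueness.}

\section{Introduction and main results}
\noindent This paper deals with the problem
\begin{equation}\label{P}
-\Delta u+\lambda u=f(u),\qquad 0<u\in H^1(\R^2),\qquad \|u\|_2=c,
\end{equation}
in which the mass $c>0$ is given and $\lambda\in\R$ is unknown. The function $f$ is continuous and vanishes on $(-\infty,0]$, and $F(s)=\int_0^sf$. We look for critical points of
$$I(u)=\tfrac12D(u)-\cF(u),\qquad D(u):=\|\nabla u\|_2^2,\qquad \cF(u):=\int_{\R^2}F(u),$$
on $S_c=\{u\in H^1(\R^2):\|u\|_2=c\}$, or on its radial part $S_{r,c}$. Throughout the paper we assume the two conditions that define the mass-mixed case:
\begin{itemize}
\item[\hy1] $f>0$ on $(0,\infty)$, and $C^{-1}s^{p-1}\le f(s)\le Cs^{p-1}$ for small $s>0$, with $2<p<4$;
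\item[\hy2] $s^{-2}\log f(s)\to\alpha_0\in(0,\infty)$ as $s\to\infty$.
\end{itemize}
Cassani, Huang, Tarsi and Zhong \cite{CHTZ} showed that $I|_{S_c}$ then has a local minimizer $u_c$ for small $c$, at a level $m_c<0$. Their main result \cite[Theorem 1.3]{CHTZ} gives a second solution, of mountain pass type, at a level $M_c\in(0,m_c+2\pi/\alpha_0)$. It requires $c$ to be small and uses three more assumptions:
\begin{itemize}
\item[\hy3] $F(s)/(sf(s))\to0$ as $s\to\infty$;
\item[\hy4] $\liminf_{s\to\infty}sf(s)e^{-\alpha_0s^2}>0$;
\item[\hy5] $f$ is nondecreasing.
\end{itemize}
They also proved that the ground state (the solution of least energy) is unique for almost every small $c$, assuming \hy3 and
\begin{itemize}
\item[\hp1] $f\in C^1$, $f>0$ on $(0,\infty)$ and $s^{2-p}f'(s)\to\mu(p-1)>0$ as $s\to0^+$.
\end{itemize}
This leaves the following questions, the third of which is asked in \cite[Remark 3.12]{CHTZ}.
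\begin{itemize}
\item[(\textbf{Q1})] Does a second solution exist without \hy3--\hy5, and when $c$ is not small?
\item[(\textbf{Q2})] What is the exact condition for the mountain pass solution to exist?
\item[(\textbf{Q3})] Is the ground state unique for every small $c$?
\item[(\textbf{Q4})] Is there a threshold mass which separates existence from nonexistence?
\end{itemize}

\subsection{Main results}
By a \emph{solution} we mean a radial solution of \eqref{P}. If $f\in C^1$, every positive solution is radial about some point \cite{LiNi}. The decisive quantity is
$$\kappa:=\limsup_{s\to\infty}\frac{\log F(s)-\alpha_0s^2}{s}\in[-\infty,\infty].$$
The inequality $\kappa\ge0$ is much weaker than \hy4. It allows corrections $e^{-o(s)}$ to the leading growth, and it concerns only a sequence of values of $s$.

To describe the range of masses, put for $0<K<4\pi/\alpha_0$
$$\Phi(K)=\sup_{D(v)=K}\frac{\cF(v)}{\|v\|_2^2}<\infty,\qquad e_c(K)=\inf_{v\in S_c,\,D(v)=K}I(v)=\frac K2-c^2\Phi(K),$$
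$$c_*=\sup\{c>0:\ e_c(K_1)<e_c(K_2)\text{ for some }0<K_1<K_2<4\pi/\alpha_0\}\in(0,\infty].$$
Thus $(0,c_*)$ is the maximal range in which $I$ has a local minimum geometry on some set $S_c\cap\{D\le K\}$ with $K<4\pi/\alpha_0$. Our answer to (\textbf{Q1}) uses none of \hy3--\hy5.

\begin{theorem}\label{T1}
Assume \hy1 and \hy2.
\begin{itemize}
\item[(i)] Let $c>0$ be arbitrary, and let $u_0$ be a local minimizer of $I|_{S_{r,c}}$ with $I(u_0)<0$. If $\kappa>-2\alpha_0\|u_0\|_\infty$, then \eqref{P} has a solution $\bar u\ne u_0$ with $I(\bar u)<I(u_0)+2\pi/\alpha_0$.
\item[(ii)] If $\kappa\ge0$, then \eqref{P} has at least two solutions for every $c\in(0,c_*)$.
\end{itemize}
\end{theorem}

\noindent For $u_0\in S_{r,c}$ with $I(u_0)<0$, let $\Gamma(u_0)$ be the set of paths $\gamma\in C([0,1],S_{r,c})$ with $\gamma(0)=u_0$ and $I(\gamma(1))<2I(u_0)$, and let
$$M(u_0)=\inf_{\gamma\in\Gamma(u_0)}\max_{[0,1]}I\circ\gamma.$$
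Fix $\rho=\pi/\alpha_0$. For small $c$, let $u_c$ be a radial minimizer of $I$ on $S_c\cap\{D\le\rho\}$, and set $m_c=I(u_c)$ and $M_c=M(u_c)$. These are the objects considered in \cite{CHTZ}. We answer (\textbf{Q2}) under a weak form of \hy3:
\begin{itemize}
\item[\hp3] $\limsup_{s\to\infty}F(s)/(sf(s))<1/4$.
\end{itemize}

\begin{theorem}\label{T2}
Assume \hy1, \hy2 and \hp3. For all sufficiently small $c$, the minimizer $u_c$ is a ground state, and the following alternative holds.
\begin{itemize}
\item[(i)] If $\kappa\ge0$, then $0<M_c<m_c+2\pi/\alpha_0$ and \eqref{P} has a solution at the level $M_c$.
\item[(ii)] If $\kappa<0$, then $M_c=m_c+2\pi/\alpha_0$ and $M_c$ is not a critical value of $I|_{S_{r,c}}$.
\end{itemize}
\end{theorem}

\noindent The next result answers (\textbf{Q3}). It also shows that a second solution may be missing at every energy level.

\begin{theorem}\label{T3}
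Assume \hp1 and \hy2. For every sufficiently small $c$ the following hold.
\begin{itemize}
\item[(i)] $u_c$ is the only solution with $D\le\rho$. Under \hp3 it is the unique ground state, up to translations.
\item[(ii)] Up to translations, $u_c$ is the only positive solution of \eqref{P}, provided that
\begin{equation}\label{N}
\liminf_{s\to\infty}\frac1s\Big(\frac{sf(s)}{2F(s)}-\log F(s)\Big)>0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\rm
Suppose that the expression in \eqref{N} has a limit $\nu\in[-\infty,\infty]$. L'H\^opital's rule, applied to $(s^{-2}\log F-\alpha_0)/s^{-1}$, gives $\kappa=-2\nu$. Hence, in this class and under \hp1 and \hy2, \emph{small masses admit a second positive solution if and only if $\kappa\ge0$}. For example, let
$$f(s)=s^{p-1}e^{\alpha_0s^2-as^\sigma},\qquad a>0,\quad 0<\sigma<2.$$
Then $sf/(2F)-\log F=a(1-\sigma/2)s^\sigma+O(\log s)$, and \hy4 fails. For small $c$ there are at least two positive solutions if $\sigma<1$, and exactly one if $\sigma\ge1$. Here \hy3 holds, and so does \hy5 when $a$ is small.
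\end{remark}

\noindent Finally, the answer to (\textbf{Q4}) is negative in general. Hence (i) of Theorem \ref{T1} cannot be turned into a statement on all masses below that of a given solution.

\begin{theorem}\label{T4}
\begin{itemize}
\item[(i)] Assume \hy1, \hy2, and $sf(s)\ge\theta F(s)$ for all $s>0$, where $\theta>2$. Then \eqref{P} has no solution if $c^2>C_\theta\sup_{s>0}s^4/F(s)$. This supremum is finite.
\item[(ii)] There is an $f$ satisfying \hp1 and \hy2--\hy4 for which \eqref{P} has solutions of arbitrarily large mass, but no positive solution for some mass $c$.
\end{itemize}
\end{theorem}

\noindent We do not know whether a threshold mass exists under \hy5, nor whether \hp3 can be dropped from Theorem \ref{T2}(i).

We now relate these results to earlier work. In dimension $N\ge3$, the question of a second solution for Sobolev critical mixed powers was raised by Soave \cite{Soave} and answered in \cite{JL,WW}. In the plane, the closest results known to us are those of \cite{CHTZ} and of Chen and Tang \cite{CT}, who treat $f(u)=\mu|u|^{p-2}u+(e^{u^2}-1-u^2)u$. Assumption \hy4 comes from \cite{FMR}. For Dirichlet problems in a disc, it is known that corrections such as $e^{-s}$ can destroy existence or multiplicity, see \cite{ASY,AP,AG,Naimen}. Our results show that the same borderline governs \eqref{P}, where the multiplier is unknown and possibly unbounded. For Sobolev subcritical growth, small solutions and nonexistence for large masses are studied in \cite{JZZ}. Uniqueness at fixed mass for two powers that are at most mass critical has recently been proved in \cite{SZ}.

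Several of our tools are borrowed. The test path in Lemma \ref{level}, with the cancellation due to the Pohozaev identity, is adapted from \cite{CHTZ}. Penalization of the mass is in the spirit of \cite{BES}, and the control of multipliers by the Morse index is in the spirit of \cite{CJS}. Test functions built from $ru'$ appear in \cite{CC}, and the logarithmic variable in \cite{AtP}. The idea of accepting a weak limit as the second solution is familiar from \cite{Tar}.

\subsection*{Overview}
Section \ref{S2} collects estimates for radial solutions, and Section \ref{S3} treats the local minimizer. In Section \ref{S4} we estimate the mountain pass level and prove Theorem \ref{T1}. Without \hy3 we have no bound for Palais--Smale sequences. We work instead with exact critical points of coercive approximations, and bound them through their Morse index. Section \ref{S5} contains the nonexistence results.

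\subsection*{Notation}
$H^1_r$ is the radial subspace of $H^1(\R^2)$, $B_r$ is the disc of radius $r$ about the origin, and $u\wedge s=\min\{u,s\}$. The letter $C$ denotes constants that may change. For $v\ne0$ we set $\Pi v(x)=v(\|v\|_2x/c)\in S_c$, so that
\begin{equation}\label{Pi}
D(\Pi v)=D(v),\qquad I(\Pi v)=\tfrac12D(v)-c^2\cF(v)/\|v\|_2^2 .
\end{equation}

\section{Preliminaries}\label{S2}
\subsection{Functional setting}
Moser's inequality \cite{Moser} states that $\int_Be^{4\pi v^2}\le C|B|$ for a disc $B$ and $v\in H^1_0(B)$ with $D(v)\le1$. The inequality of Adachi and Tanaka \cite{AT} states that $\int_{\R^2}(e^{\beta v^2/D(v)}-1)\le C_\beta\|v\|_2^2/D(v)$ for $\beta<4\pi$. Expanding in powers of $v^2$, we deduce
\begin{equation}\label{AT}
\int_{\R^2}(e^{\alpha v^2}-1-\alpha v^2)\le C_{\alpha,K}D(v)\|v\|_2^2\qquad\text{if }D(v)\le K<4\pi/\alpha.
\end{equation}
In particular $\Phi$ is finite. Taking $\alpha=3\alpha_0$ and using the Gagliardo--Nirenberg inequality, we get for $D(v)\le\rho$
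\begin{equation}\label{small}
\cF(v)+\|f(v)\|_2^2\le C\|v\|_p^p+CD(v)\|v\|_2^2\le CD(v)^{\frac{p-2}2}\|v\|_2^2 .
\end{equation}
By \hy1 and \hy2 we can fix $\eps_0>0$ such that
\begin{equation}\label{under}
\underline f(s):=\eps_0s^{p-1}e^{\alpha_0s^2/2}\le\tfrac12f(s)\qquad(s\ge0).
\end{equation}

\begin{lemma}\label{cpt}
If $v_n\rightharpoonup v$ in $H^1_r$ and $\limsup D(v_n-v)<4\pi/\alpha_0$, then $\int f(v_n)|v_n-v|\to0$ and $\cF(v_n)\to\cF(v)$.
\end{lemma}
\begin{proof}
We have $v_n^2\le(1+\delta)(v_n-v)^2+C_\delta v^2$. Hence $e^{\alpha v_n^2}-1$ is bounded in $L^\tau$ for some $\alpha>\alpha_0$ and $\tau\in(1,2)$, see also \cite[Lemma 2.4]{CHTZ}. Since $f(s)\le C|s|^{p-1}+C(e^{\alpha s^2}-1)$, both claims follow from the convergence of $v_n$ in $L^p$ and in $L^{\tau/(\tau-1)}$.
\end{proof}

\subsection{A few remarks on radial solutions}
Let $h$ be continuous with $0\le h\le f$, let $H(s)=\int_0^sh$, and let $0\ne u\in H^1$ solve $-\Delta u+\lambda u=h(u)$. The Pohozaev and Nehari identities read
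\begin{equation}\label{PN}
X:=\lambda\|u\|_2^2=2\int H(u),\qquad D(u)+X=\int h(u)u.
\end{equation}
If $\int H(u)=0$, then $\lambda=0$ and $h(u)=0$, so $u$ is harmonic, which is impossible. Hence $\lambda>0$, and $u>0$ by the maximum principle. In particular, all critical points of $I|_{S_{r,c}}$ are solutions. For radial $u$, which is of class $C^2$, we write
$$g(s)=h(s)-\lambda s,\quad G(s)=H(s)-\tfrac\lambda2s^2,\quad q(r)=-ru'(r),\quad E(r)=\tfrac12u'(r)^2+G(u(r)).$$
The equation becomes $q'=rg(u)$.

\begin{lemma}\label{rad}
The function $u$ is nonincreasing, $E(r)=\int_r^\infty u'(\sigma)^2\sigma^{-1}d\sigma>0$, and for $r,s>0$
\begin{gather}
\frac\pi2q(r)^2\le\int_{B_r}\big[H(u)-H(u(r))\big]=\frac12\int_{B_r}h(u)q,\label{loc}\\
q\le\sqrt{X/\pi},\qquad D(u\wedge s)\le2s\sqrt{\pi X},\label{outer}\\
0\le\int\big[H(u)-H(u\wedge s)\big]\le s^{-1}\sqrt X\,(D(u)+X).\label{ui}
\end{gather}
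If $u$ runs through a sequence with $D(u)\le\rho$, $\|u\|_2\le C$ and $D(u)\|u\|_2\to0$, then $\|u\|_\infty\to0$.
\end{lemma}
\begin{proof}
We have $E'=-u'^2/r$ and $E\in L^1(r\,dr)$, which gives the formula for $E$. If $u$ were not nonincreasing, there would be $r_1<r_2$ with $u'(r_1)=0$, $u(r_1)=u(r_2)$ and $u$ nonconstant in between. Then $E(r_2)\ge E(r_1)$, which is impossible.

The equality in \eqref{loc} is an integration by parts. The inequality follows from $\pi q(r)^2=\int_{B_r}g(u)q$ and $g\le h$. By \eqref{PN} we obtain $\pi q^2\le X$, and $|\nabla u|^2dx=2\pi q|u'|\,dr$ completes \eqref{outer}. Next, \eqref{ui} follows from \eqref{loc}, \eqref{outer} and $s\int_{\{u>s\}}h(u)\le D(u)+X$. Finally, $q(r)\le Cr\|h(u)\|_2$, so $u(0)\le u(1)+C\|h(u)\|_2\le C\|u\|_p+C\|f(u)\|_2$. This tends to zero by \eqref{small}.
\end{proof}

\begin{lemma}\label{cross}
Let $u_n$ be solutions with masses $c_n\to0$, and let $u_n(r_n)=\ell>0$. Then $r_n\to0$ and $\liminf q_n(r_n)\log(1/r_n)\ge\ell$.
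\end{lemma}
\begin{proof}
We have $\pi r_n^2\ell^2\le c_n^2$. For $r_n\le r\le1$ the equation gives $q_n(r)\le q_n(r_n)+Cr^2$, whence $u_n(r)\ge\ell-q_n(r_n)\log(1/r_n)-Cr^2$. For fixed $r$ the left side tends to zero. Let $n\to\infty$ and then $r\to0$.
\end{proof}

\section{Normalized local minimizer}\label{S3}
\subsection{Existence of a local minimizer}
\begin{lemma}\label{min}
For $0<c<c_*$, the functional $I|_{S_c}$ has a radial local minimizer with negative energy. For small $c$, the minimizer $u_c$ exists, and $m_c<0<\rho/4\le M_c$.
\end{lemma}
\begin{proof}
The inequality $e_c(K_1)<e_c(K_2)$ persists when $c$ decreases, so it holds for some $K_1<K_2<4\pi/\alpha_0$. Let $m$ be the infimum of $I$ on $S_c\cap\{D\le K_2\}$. Then $m<e_c(K_2)$. Also $m<0$, since $I(sv(s\,\cdot))\le s^2D(v)/2-C^{-1}s^{p-2}\|v\|_p^p$ for $0\le v\in S_c$, and $p<4$.

By rearrangement there is a radial minimizing sequence. By Lemma \ref{cpt} its weak limit $v$ satisfies $I(v)\le m<0$, so $\cF(v)>0$. From $\|v\|_2\le c$, $m\le I(\Pi v)$ and \eqref{Pi} we get $\|v\|_2=c$ and $I(v)=m$. Therefore $D(v)<K_2$.

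For small $c$ we have $e_c(\rho)\ge\rho/4$, so we may take $K_2=\rho$. Every path in $\Gamma(u_c)$ meets $\{D=\rho\}$, which gives $M_c\ge\rho/4$.
\end{proof}

\subsection{Normalized ground state solution}
\begin{lemma}\label{gs}
Assume \hp3. Critical points of $I|_{S_c}$ with $c\le1$ and $I\le C$ have bounded $D$. For small $c$, $u_c$ is a ground state, and all ground states satisfy $D\le\rho$.
\end{lemma}
\begin{proof}
For some $\theta>4$ we have $sf(s)\ge\theta F(s)-Cs^p$. Using \eqref{PN} and $X=D-2I$, we obtain $(\theta/2-2)D\le(\theta-2)I+Cc^2D^{(p-2)/2}$. Since $p<4$, this bounds $D$. If $I\le0$ and $c$ is small, it forces $D\le\rho$, and then $I\ge m_c$.
\end{proof}

\subsection{Uniqueness for small mass}
Under \hp1, let $U$ be the positive radial solution of $-\Delta U+U=\mu U^{p-1}$ that decays at infinity. By \cite{Kwong} it is unique, and $L=-\Delta+1-\mu(p-1)U^{p-2}$ is injective on $H^1_r$.

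\begin{lemma}\label{uniq}
Assume \hp1. There is $\ell>0$ such that two solutions with the same mass, both bounded by $\ell$, coincide.
\end{lemma}
\begin{proof}
Let $(u_n,\lambda_n)$ be solutions with $\beta_n=u_n(0)\to0$. Then $\lambda_n\le f(\beta_n)/\beta_n$. Along a subsequence, $z_n=\beta_n^{-1}u_n(\beta_n^{1-p/2}\,\cdot)$ converges in $C^1_{loc}$ to a nonincreasing $z\ge0$ with $z(0)=1$ and $-\Delta z+\omega z=\mu z^{p-1}$. Bounded superharmonic functions in the plane are constant, so $\omega>0$. The inequality $E\ge0$ passes to the limit and excludes the positive equilibrium as the value of $z(\infty)$. Thus $z(\infty)=0$. The same inequality gives $-z_n'\ge\sqrt{\omega/2}\,z_n$ where $z_n$ is small, and hence uniform exponential decay. It follows that $\lambda_n^{-1/(p-2)}u_n(\cdot/\sqrt{\lambda_n})\to U$ in $L^2\cap L^\infty$.

Suppose that $u_n\ne\tilde u_n$ are two such sequences with equal masses $c_n$. Define $\sigma_n$ by $c_n^2=\sigma_n^{(4-p)/(p-2)}\|U\|_2^2$. Put $v_n=\sigma_n^{-1/(p-2)}u_n(\cdot/\sqrt{\sigma_n})$ and $\omega_n=\lambda_n/\sigma_n$, and define $\tilde v_n,\tilde\omega_n$ likewise. Then $\omega_n,\tilde\omega_n\to1$ and $v_n,\tilde v_n\to U$ in $L^2\cap L^\infty$. Normalize $(v_n-\tilde v_n,\omega_n-\tilde\omega_n)$ in $H^1_r\times\R$ and call the result $(\phi_n,\zeta_n)$. Then
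$$-\Delta\phi_n+\omega_n\phi_n=V_n\phi_n-\zeta_n\tilde v_n,\qquad\int(v_n+\tilde v_n)\phi_n=0,$$
where $V_n\to\mu(p-1)U^{p-2}$ uniformly by \hp1. Along a subsequence the right side of the equation converges in $L^2$. So there is a strong limit $(\phi,\zeta)\ne0$, with $L\phi=-\zeta U$ and $\int U\phi=0$. The function $Z=\frac1{p-2}U+\frac12x\cdot\nabla U$ satisfies $LZ=-U$ and $\int UZ=(\frac1{p-2}-\frac12)\|U\|_2^2>0$. Hence $\phi=\zeta Z$ and $\zeta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Combine the last statement of Lemma \ref{rad} with Lemmas \ref{uniq} and \ref{gs}.
\end{proof}

\section{Normalized mountain pass solution}\label{S4}
\noindent In this section $c>0$ is fixed, and $(u_0,\lambda_0)$ is a solution with $I(u_0)<0$.

\subsection{Estimate of the mountain pass level}
\begin{lemma}\label{level}
We have $M(u_0)\le I(u_0)+2\pi/\alpha_0$. The inequality is strict if $\kappa>-2\alpha_0u_0(0)$.
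\end{lemma}
\begin{proof}
Let $\phi=\log^+(1/|x|)$ and $\phi_n=\phi\wedge L_n$ with $L_n\to\infty$, so that $D(\phi_n)=2\pi L_n$. For $\tau>0$,
$$F(u_0+\tau\phi_n)-F(u_0)-\tau f(u_0)\phi_n\ge-\tau\phi\Big(f(u_0)-\min_{[u_0,u_0+\tau\phi]}f\Big).$$
The last bracket is bounded and tends to zero almost everywhere as $\tau\to0$. So the right side has integral $o(\tau)$, uniformly in $n$. Moreover $\|u_0+\tau\phi_n\|_2^2=c^2+2\tau\int u_0\phi_n+O(\tau^2)$ and $2\cF(u_0)=\lambda_0c^2$. Therefore
$$\frac{c^2\cF(u_0+\tau\phi_n)}{\|u_0+\tau\phi_n\|_2^2}\ge\cF(u_0)+\tau\int(f(u_0)-\lambda_0u_0)\phi_n-o(\tau).$$
The last integral equals $\int\nabla u_0\cdot\nabla\phi_n$. By \eqref{Pi}, uniformly in $n$,
\begin{equation}\label{exp}
I(\Pi(u_0+\tau\phi_n))\le I(u_0)+\pi\tau^2L_n+o(\tau).
\end{equation}

Assume $\kappa>-2\alpha_0u_0(0)$. Choose $0<a<a'<2\alpha_0u_0(0)$ and $s_n\to\infty$ with $F(s_n)\ge e^{\alpha_0s_n^2-as_n}$. Set
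$$2L_n=\alpha_0s_n^2-a's_n,\qquad\tau_n=\frac{s_n-u_0(e^{-L_n})}{L_n}=O(1/s_n).$$
Then
$$\pi\tau_n^2L_n=\frac{2\pi}{\alpha_0}-\frac{2\pi(2\alpha_0u_0(0)-a')+o(1)}{\alpha_0^2s_n}.$$
By \eqref{exp}, for large $n$ the path $\Pi(u_0+\tau\phi_n)$, $0\le\tau\le\tau_n$, stays strictly below the level $I(u_0)+2\pi/\alpha_0$. At its endpoint $D$ is bounded. Since $u_0+\tau_n\phi_n\ge s_n$ on $B_{e^{-L_n}}$, we have $\cF(u_0+\tau_n\phi_n)\ge\pi e^{(a'-a)s_n}\to\infty$. So the path belongs to $\Gamma(u_0)$, after reparametrization.

In general, take any $s_n\to\infty$ and $2L_n=\alpha s_n^2$ with $\alpha<\alpha_0$. The same argument gives $M(u_0)\le I(u_0)+2\pi/\alpha$.
\end{proof}

\subsection{Mountain pass geometry of approximating problems}
The next two subsections prove the following result.

\begin{proposition}\label{main}
If $I(u_0)<M(u_0)<I(u_0)+2\pi/\alpha_0$, then \eqref{P} has a solution $v$ such that either $I(v)=M(u_0)$ or $I(v)<I(u_0)$.
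\end{proposition}

\noindent Write $M=M(u_0)$. By \eqref{under} there are $f_k\in C^1(\R)$, $k\in\mathbb N$, with the following properties:
\begin{itemize}
\item $0\le f_k\le f$, and $f_k\to f$ locally uniformly;
\item $f_k\ge\underline f$ on $[0,k]$;
\item $f_k$ is nonincreasing on $[k,\infty)$ and vanishes on $[k+1,\infty)$.
\end{itemize}
Define $F_k$ and $\cF_k$ accordingly. Let $\Lambda_k=2+\sup_{s>0}f_k(s)/s$ and $\delta_k=k^{-2}\Lambda_k^{-1}$. Choose a convex $P_k\in C^2(\R)$ with
$$P_k(c^2)=0,\qquad P_k'=1/k\ \text{ on }(-\infty,c^2],\qquad P_k'=\Lambda_k\ \text{ on }[c^2+\delta_k,\infty),$$
and define on $H^1_r$
$$J_k(v)=\tfrac12D(v)-\cF_k(v)+\tfrac12P_k(\|v\|_2^2).$$
This functional is of class $C^2$. It is coercive, because $P_k(x)\ge\Lambda_k(x-c^2)-k^{-2}$. It satisfies the Palais--Smale condition, because $P_k'\ge1/k$ and $v\mapsto f_k(v)$ is compact from $H^1_r$ to its dual. Its Hessians are compact perturbations of isomorphisms.

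For $v\ne0$ put $R_k(v)=2\cF_k(v)/\|v\|_2^2\in[0,\Lambda_k)$. With $x=\|v\|_2^2$ we have $2J_k=D-c^2R_k+P_k(x)-R_k(x-c^2)$. Separating the cases $x\le c^2$ and $x\ge c^2$, we find
\begin{equation}\label{key}
2I(\Pi v)\le D(v)-c^2R_k(v),\qquad D(v)-c^2\max\{R_k(v),1/k\}\le2J_k(v)+k^{-2}.
\end{equation}

On $S_{r,c}$ we have $J_k\ge I$, and $J_k\to I$ uniformly on compact subsets. Take almost optimal paths in $\Gamma(u_0)$ and pass to a subsequence of $k$. We obtain endpoints $w_k\in S_{r,c}$ with $J_k(w_k)<2I(u_0)$ such that the mountain pass level $M^k$ of $J_k$, over paths in $H^1_r$ from $u_0$ to $w_k$, satisfies $\limsup M^k\le M$. Conversely, any such path can be perturbed to avoid $0$, and $\Pi$ then maps it into $\Gamma(u_0)$. By \eqref{key}, $M^k\to M$. In particular $M^k>\max\{J_k(u_0),J_k(w_k)\}$ for large $k$.

We use the following classical result \cite{LS,Gh}. A $C^2$ functional on a Hilbert space, with mountain pass geometry, the Palais--Smale property and Fredholm Hessians, has a critical point of Morse index at most one at the mountain pass level. Call this point $u_k$. Then
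$$-\Delta u_k+\lambda_ku_k=f_k(u_k),\qquad\lambda_k=P_k'(\|u_k\|_2^2)\ge1/k.$$
If $u_k\ne0$, then $\lambda_k=R_k(u_k)<\Lambda_k$ by \eqref{PN}. In all cases it follows that
\begin{gather}
\|u_k\|_2^2<c^2+\delta_k,\qquad\|u_k\|_2>c\ \text{ if }\lambda_k>1/k,\label{mass}\\
0\le D(u_k)-\lambda_kc^2-2M^k\le k^{-2}.\label{en}
\end{gather}
The form
$$Q(\phi)=\int|\nabla\phi|^2+(\lambda_k-f_k'(u_k))\phi^2$$
differs from $J_k''(u_k)$ by a form of rank at most one. Hence its index on $H^1_r$ is at most two.

\subsection{Compactness}
\begin{lemma}\label{bdd}
The sequences $\lambda_k$ and $D(u_k)$ are bounded.
\end{lemma}
\begin{proof}
Suppose that $\lambda_k\to\infty$ along a subsequence, and write $u,\lambda$ for $u_k,\lambda_k$. We shall prove that $D(u)=O(\sqrt{\lambda\log\lambda})$, which contradicts \eqref{en}. All constants are independent of $k$.

\emph{Step 1: pointwise bounds.} Since $u$ is maximal at $0$ and nonconstant, $g(u(0))>0$, so $u<k+1$. There is a fixed $s_0$ such that $F_k(s)\ge e^{\alpha_0s^2/4}$ for $s_0\le s\le k+1$. From $2\pi r^2F_k(u(r))\le X\le C\lambda$ we get
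$$u(r)^2\le C\log(\lambda/r^2)\qquad(r\le1).$$
Choose $b=C\sqrt{\log\lambda}$ such that $b>u(\lambda^{-2})$ and $\underline f(s)\ge\lambda s$ for $s\ge b$. By \eqref{outer}, $D(u\wedge b)=O(\sqrt{\lambda\log\lambda})$. We may thus assume that $u(0)>b$. Let $u(r_0)=b$, so that $r_0\le\lambda^{-2}$. It remains to bound $\int_{B_{r_0}}|\nabla u|^2$.

We have $g\ge0$ on $[b,u(0)]$. For $s\le k$ this follows from the choice of $b$, and for $s\ge k$ from the fact that $g$ decreases there. Hence $q$ is positive and nondecreasing on $(0,r_0]$.

For $r\le\sigma$, the equation and the Cauchy--Schwarz inequality give $q(\sigma)\ge q(r)-C\lambda\sigma$. Integrating against $d\sigma/\sigma$ over $(r,1/\lambda)$, we obtain $q(r)\log\frac1{\lambda r}\le u(r)+C$. Consequently $q(r)^2\log(1/r)\le C_1$ for $r\le\lambda^{-2}$.

Put $t=\log(1/r)$, $t_0=\log(1/r_0)\ge1$ and $w(t)=q^2$. Then $w$ is positive and nonincreasing on $[t_0,\infty)$, and
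$$t\,w(t)\le C_1,\qquad\int_{B_{r_0}}|\nabla u|^2=2\pi\int_{t_0}^\infty w\,dt.$$

\emph{Step 2: use of the index.} Denote $d/dt$ by a dot. Then $\dot u=q$ and $\dot q=-e^{-2t}g(u)$, so $\ddot q+e^{-2t}g'(u)q=-2\dot q$. For a Lipschitz function $\eta(t)$ with compact support, integration by parts yields
$$Q(q\eta)=2\pi\int w\,(\dot\eta^2-2\eta\dot\eta)\,dt.$$
Call $a\ge t_0$ \emph{flat} if $w(a+4)\ge w(a)/2$. For flat $a$, choose $a'>a+4$ with $w(a')=w(a)/16$. Let $\eta$ rise linearly from $0$ to $1$ on $[a,a+4]$, equal $1$ on $[a+4,a']$, and fall linearly to $0$ on $[a',a'+1]$. Then
$$\frac{Q(q\eta)}{2\pi}\le\frac{w(a)}4-\frac{w(a)}2+2w(a')<0,\qquad\int_a^{a'+1}w\le16(a'+1)w(a')\le32C_1.$$
Select the first flat point $a$, then the first flat point in $[a'+1,\infty)$, and so on. The corresponding test functions have essentially disjoint supports, so the process produces at most two intervals $[a,a'+1]$. Their complement in $[t_0,\infty)$ consists of at most three intervals without flat points. On each of these, $w$ at least halves at every step of length $4$, so its integral is at most $8w(t_0)\le8C_1$. Altogether $\int_{t_0}^\infty w\le88C_1$.
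\end{proof}

\noindent The next lemma is needed because $M$ may be zero when $c$ is not small.

\begin{lemma}\label{nonvan}
We have $\liminf D(u_k)>0$.
\end{lemma}
\begin{proof}
Suppose that $D(u_k)\to0$ along a subsequence. By Lemma \ref{rad}, $\beta_k=\|u_k\|_\infty\to0$. Hence $\lambda_k\to0$, and $M=0$ by \eqref{en}.

We claim that $\beta_k^{p-2}\le C\lambda_k$. Otherwise a subsequence of $\beta_k^{-1}u_k(\beta_k^{1-p/2}\,\cdot)$, whose Laplacians are bounded, converges to a bounded $z\ge0$ with $z(0)=1$ and $-\Delta z\ge\eps_0z^{p-1}$. This is impossible in the plane. By \eqref{outer} and $p<4$, we get $D(u_k)\le C\beta_k\sqrt{\lambda_k}=o(\lambda_k)$. Now \eqref{en} gives $2M^k\le-(1-o(1))c^2/k$.

Choose paths $\gamma_k$ from $u_0$ to $w_k$, avoiding $0$, on which $2J_k+k^{-2}\le-(1-o(1))c^2/k$. Taking absolute values does not increase $J_k$. By \eqref{key}, the path $\Pi|\gamma_k|\in\Gamma(u_0)$ satisfies $I<0$ wherever $R_k\ge1/k$, and $D=o(1/k)$ wherever $R_k\le1/k$. At its endpoints, $R_k>1/k$ for large $k$.

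If the value $R_k=1/k$ occurs, let $v_0$ and $v_1$ be the first and the last point of the path where it does. Then $\cF(v_i)\ge c^2/(2k)$, so $\|v_i\|_p^p\ge1/(Ck)$ by \eqref{small}. Replace the arc from $v_0$ to $v_1$ by the segment $(1-\tau)v_0+\tau v_1$, multiplied by the constants that put it on $S_c$. Since $v_0,v_1\ge0$, these constants lie in $[1,\sqrt2]$, and on the new arc $D=o(1/k)$ and $\cF\ge1/(Ck)$. We have obtained a path in $\Gamma(u_0)$ with $\max I<0$, which contradicts $M=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Along a subsequence, $\lambda_k\to\lambda\ge0$, $u_k\rightharpoonup v\ge0$ in $H^1_r$, $u_k\to v$ in $L^p$ and almost everywhere, and $D(u_k-v)\to d$. Since $\int f_k(u_k)u_k\le C$, we have $f_k(u_k)\to f(v)$ in $L^1_{loc}$. Thus $-\Delta v+\lambda v=f(v)$.

For fixed $s$, $\cF_k(u_k\wedge s)\to\cF(v\wedge s)$. Together with \eqref{ui}, this gives $\cF_k(u_k)\to\cF(v)$. From \eqref{PN}, \eqref{mass} and \eqref{en} we deduce
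$$\lambda c^2=2\cF(v)=\lambda\|v\|_2^2,\qquad M=I(v)+d/2.$$
If $d<4\pi/\alpha_0$, we test the equation of $u_k$ with $u_k-v$, and Lemma \ref{cpt} yields $d=0$.

If $v=0$, then $d=2M<4\pi/\alpha_0$, so $d=0$, against Lemma \ref{nonvan}. Hence $v\ne0$, so $\lambda>0$ and $\|v\|_2=c$. Finally, either $d=0$ and $I(v)=M$, or $d\ge4\pi/\alpha_0$ and $I(v)\le M-2\pi/\alpha_0<I(u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (ii) follows from (i) and Lemma \ref{min}. If $M(u_0)>I(u_0)$, part (i) follows from Lemma \ref{level} and Proposition \ref{main}.

Suppose that $M(u_0)=I(u_0)$. For small $\delta$, the infimum of $I$ on $S_{r,c}\cap\{\|v-u_0\|_{H^1}=\delta\}$ then equals $I(u_0)$. Ekeland's principle gives $v_n\in S_{r,c}$ with $\|v_n-u_0\|_{H^1}\to\delta$, $I(v_n)\to I(u_0)$ and $I'(v_n)+\lambda_nv_n\to0$. If $\delta$ is small, the numbers $\lambda_n=-I'(v_n)v_n/c^2+o(1)$ stay close to $\lambda_0>0$, and Lemma \ref{cpt} applies. So a subsequence converges strongly to a solution at distance $\delta$ from $u_0$, with energy $I(u_0)$.
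\end{proof}

\section{Nonexistence results}\label{S5}
\subsection{The mountain pass level when $\kappa<0$}
\begin{lemma}\label{none}
Assume \hp3 and $\kappa<0$. For small $c$, no solution satisfies $\rho/4\le I(u)\le m_c+2\pi/\alpha_0$.
\end{lemma}
\begin{proof}
Let $u$ run through a sequence of such solutions with $c\to0$. By Lemma \ref{gs}, $D(u)$ and $X=D(u)-2I(u)$ are bounded. By \eqref{ui}, $X\le C_sc^2+C/s$ for every $s>0$, so $X\to0$. Since $D(u)\ge\rho/2$, \eqref{outer} shows that $\|q\|_\infty\to0$ and $u(0)\to\infty$.

We have $F(s)\le Ce^{\alpha_0s^2-as}$ for some $a>0$. Put $\ell=a/(4\alpha_0)$. Then $F(2\ell+s)\le Ce^{\alpha_0s^2}$ for $s\ge0$. Let $u(r_j)=j\ell$ and $q_j=q(r_j)$ for $j=1,2$. Moser's inequality gives
\begin{equation}\label{mos}
D((u-j\ell)^+)\le4\pi/\alpha_0\quad\Longrightarrow\quad\int_{B_{r_j}}F(u)\le Cr_j^2.
\end{equation}
Set $Y=\cF(u)-\cF(u\wedge\ell)$.

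\emph{Step 1: $\lambda$ is bounded.} Suppose that $\lambda\to\infty$ along a subsequence. Since $\lambda c^2=X\le2Y+Cc^2$, we get $Y\ge X/4$. Testing the equation with $u\wedge\ell$ and using \eqref{loc}, we find
$$D(u\wedge\ell)\ge\ell\int_{B_{r_1}}f(u)-X\ge\frac{2\ell Y}{\|q\|_\infty}-X\ge X.$$
Hence $D((u-\ell)^+)=2I(u)+X-D(u\wedge\ell)<4\pi/\alpha_0$. By \eqref{mos}, $\lambda c^2\le4Y\le Cr_1^2\le Cc^2$, a contradiction.

\emph{Step 2: the energy between the levels $\ell$ and $2\ell$.} By Lemma \ref{cross}, $r_j=o(q_j)$. By Step 1, $g$ is uniformly bounded on $[0,2\ell]$ and uniformly bounded below on $[0,\infty)$. From $q'=rg(u)$ we infer that $q\le2q_1$ on $[0,r_1]$ and $q\ge q_1/2$ on $[r_2,r_1]$. Therefore
$$\int_{B_{r_1}\setminus B_{r_2}}|\nabla u|^2\ge\pi\ell q_1,\qquad Y\le q_1\int_{B_{r_1}}f(u)\le q_1\Big(2\pi q_1+\frac X\ell\Big)=o(q_1).$$
Moreover $D(u\wedge\ell)\to0$ by \eqref{outer}, so $I(u\wedge\ell)\ge I(\Pi(u\wedge\ell))\ge m_c$. It follows that
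$$m_c+\frac{2\pi}{\alpha_0}\ge I(u)\ge m_c+\frac12D((u-2\ell)^+)+\frac{\pi\ell q_1}2-o(q_1).$$
Thus \eqref{mos} applies with $j=2$, and \eqref{loc} gives $q_2^2\le Cr_2^2$. This contradicts $r_2=o(q_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $c$ be small. By Lemmas \ref{min}, \ref{gs} and \ref{level}, $u_c$ is a ground state and $\rho/4\le M_c\le m_c+2\pi/\alpha_0$. If the last inequality is strict, Proposition \ref{main} gives a solution at the level $M_c$. By Lemma \ref{level}, this is the case when $\kappa\ge0$. If $\kappa<0$, Lemma \ref{none} shows that $M_c$ is not a critical value, so equality holds.
\end{proof}

\subsection{Absence of a second solution}
\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By Lemma \ref{uniq}, it suffices to show that for each small $\ell>0$, solutions of small mass are bounded by $\ell$. By \eqref{N} and \hy2 there are $\eps,s_0>0$ such that, for small $\ell$ and $s\ge s_0$,
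\begin{equation}\label{N2}
(s-\ell)f(s)\ge2F(s)\big(\log F(s)+\eps s\big),\qquad\log F(s)\le2\alpha_0s^2.
\end{equation}
Suppose that $u$ runs through solutions with $c\to0$ and $u(0)>\ell$. In the variable $t=\log(1/r)$, let $u(T)=\ell$. By Lemma \ref{cross}, $T\to\infty$ and $\liminf Tq(T)\ge\ell$. Consider
$$W=tq^2-(u-\ell)q+2te^{-2t}\big(G(u)-G(\ell)\big).$$
Then $W(T)=Tq(T)^2$, $W(\infty)=0$, and
$$-\dot W=e^{-2t}\big[(4t-2)(G(u)-G(\ell))-(u-\ell)g(u)\big].$$
The terms in the bracket that contain $\lambda$ add up to $-\lambda(u-\ell)\big((2t-1)(u+\ell)-u\big)$, which is nonpositive for $t\ge T\ge1$. Hence, whatever the size of $\lambda$,
$$Tq(T)^2\le\int_T^\infty e^{-2t}\big[4tF(u)-(u-\ell)f(u)\big]dt.$$
Where $u\le s_0$, the integrand is at most $Cte^{-2t}$. Where $u>s_0$, by \eqref{N2} it is positive only if $2t>\log F(u)+\eps u$. In that case
$$e^{-2t}F(u)\le\min\{e^{-\eps u},e^{2\alpha_0u^2-2t}\}\le e^{-\eps\sqrt{t/(2\alpha_0)}}+e^{-t}.$$
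So the integrand is at most $Cte^{-\eps'\sqrt t}$ for some fixed $\eps'>0$. This gives $Tq(T)\to0$, a contradiction.
\end{proof}

\subsection{Large masses}
\begin{lemma}\label{big}
Let $u$ be a solution, and let $A,\beta,\delta>0$. Suppose that $2F(s)\le(1-\delta)\lambda s^2$ on $[0,\beta]$ and that $u(A/\sqrt\lambda)\le\beta$. Then $c^2\le C(A,\delta)\beta^2/\lambda$.
\end{lemma}
\begin{proof}
For $r\ge A/\sqrt\lambda$, the inequality $E>0$ gives $-u'\ge\sqrt{\delta\lambda}\,u$. Let $Z(r)=K_0(\sqrt\lambda r)$, with $K_0$ the modified Bessel function. The Wronskian $r(u'Z-uZ')$ has derivative $-rf(u)Z\le0$ and vanishes at infinity, so $u/Z$ is nondecreasing. Thus $u\le\beta Z/K_0(A)$ for $r\le A/\sqrt\lambda$. Integrating the two bounds gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Let $\delta=(\theta-2)/(\theta+2)$. The quotient $F(s)/s^2$ increases from $0$ to $\infty$. Define $\beta$ by $2F(\beta)=(1-\delta)\lambda\beta^2$. For $s\ge\beta$ we have $f(s)\ge(1+\delta)\lambda s$. Hence $-\Delta u\ge\delta\lambda u$ on $\{u>\beta\}$. Comparison with the first Dirichlet eigenfunction shows that a disc on which this inequality holds has radius at most $C/\sqrt{\delta\lambda}$. Lemma \ref{big} gives $c^2\le C_\theta\beta^4/F(\beta)$.

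(ii) Let $f_0(s)=s^2e^{s^2}$, which satisfies (i) with $\theta=3$, and let $\lambda_1=2F_0(1)<f_0(1)$. For small $\eps>0$, modify $f_0$ smoothly inside $(1,1+\eps)$ to obtain $f$. We require that $\lambda_1s\le f(s)\le f_0(s)$ there, and that $f(s_1)=\lambda_1s_1$ at some $s_1\in(1,1+\eps)$.

First let $u$ be a solution of mass $c$ with $u(r_1)=1$ and $u(r_2)=1/2$. Then $\pi r_2^2\le4c^2$, and the Cauchy--Schwarz inequality gives $\frac14\le E(r_1)r_2^2/2$. Hence
\begin{equation}\label{E0}
E\ge E_0:=\pi/(8c^2)\qquad\text{on }\{u\ge1\}.
\end{equation}

\emph{A missing mass.} Fix $c$, let $u$ be a solution of mass $c$, and define $\delta,\beta$ as in (i), using $F_0\ge F$. Put $\mathcal A=\{1<u<1+\eps\}$. The set $\{u>\beta\}\setminus\mathcal A$ has at most two components. Each has radial width at most $C/\sqrt\lambda$, by the comparison used in (i).

The set $\mathcal A$ meets $\{u>\beta\}$ only if $\beta<2$, and then $\lambda\le C$ and $2G(u)=\lambda_1-\lambda+O(\eps)$ on $\mathcal A$. If $\lambda_1-\lambda\le E_0$, then \eqref{E0} gives $u'^2\ge E_0/2$ on $\mathcal A$ for small $\eps$. Otherwise $-\Delta u\ge E_0$ on $\mathcal A$, and by the maximum principle any disc in $\mathcal A$ has radius at most $2\sqrt{\eps/E_0}$. In both cases $\mathcal A$ has radial width at most $1$ once $\eps<\eps(c)$.

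Thus Lemma \ref{big} applies with an absolute constant $A$. It gives $c^2\le C\sup s^4/F_0(s)$, with $C$ independent of $c$ and $\eps$. Fix a value of $c$ that violates this bound, and then fix $\eps<\eps(c)$. There is no solution of mass $c$.

\emph{Arbitrarily large masses.} Let $\bar\lambda=\max_{(0,s_1]}2F(s)/s^2$. Then $\bar\lambda>\lambda_1$, since the quotient has positive derivative at $s=1$. For $\lambda\in(\lambda_1,\bar\lambda)$ we have $g(s_1)<0$, while $G$ is positive somewhere in $(0,s_1]$. Replace $f$ by $f(s\wedge s_1)$. By \cite{BGK}, the equation $-\Delta u=g(u)$ has a positive radial $H^1(\R^2)$ solution whenever $g$ is continuous, $g'(0)<0$, $g$ has polynomial growth, and $G$ takes a positive value on $(0,\infty)$. By the maximum principle this solution satisfies $u<s_1$, so it solves the original equation.

Since $G(u(0))=E(0)>0$ and $G<0$ on $(0,1]$, we have $u(0)>1$. By \eqref{E0},
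$$\frac\pi{8\|u\|_2^2}\le G(u(0))\le\frac{s_1^2}2(\bar\lambda-\lambda).$$
Therefore $\|u\|_2\to\infty$ as $\lambda\uparrow\bar\lambda$.
\end{proof}

\end{document}
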